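\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, amsfonts, url}
\usepackage[hidelinks]{hyperref}
\usepackage[margin = 1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Counting degenerate graphs in locally dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a conjecture of Kohayakawa, Nagle, R\"odl, and Schacht, the homomorphism density of a fixed graph $H$ in a large locally $d$-dense graph is at least $(1-o(1))d^{e(H)}$. We prove an approximate version that makes no assumption on the symmetry, the maximum degree or the chromatic number of $H$: if $H$ is $k$-degenerate and has $n$ vertices, then its density is at least $(1-o(1))d^{300kn}$. The order of the exponent is best possible for all $k$, $n>k$ and $d$. In particular, the conjecture holds up to a constant factor in the exponent whenever no subgraph of $H$ has much larger average degree than $H$ itself. We also obtain a finer bound, valid for every graph, in terms of its core decomposition.
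\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, write $|H|$ and $e(H)$ for the numbers of vertices and edges of $H$, and let
\[
t_H(G):=\frac{|\Hom(H,G)|}{|G|^{|H|}}
\]
be the homomorphism density of $H$ in $G$. The graph $G$ is \emph{$(\rho,d)$-dense} if each set $U$ of at least $\rho|G|$ vertices spans at least $d|U|^2/2$ edges. This is one half of the usual definition of quasirandomness. Kohayakawa, Nagle, R\"odl, and Schacht predicted that it already yields the corresponding half of the counting lemma.

\begin{conjecture}[\cite{KNRS}]\label{conj:KNRS}
For every graph $H$, every $0<d<1$ and every $\eta>0$, there is $\rho>0$ such that all sufficiently large $(\rho,d)$-dense graphs $G$ satisfy $t_H(G)\geq(1-\eta)d^{e(H)}$.
\end{conjecture}

The conjecture is known for complete multipartite graphs, for odd cycles~\cite{Reiher}, and for bipartite graphs that satisfy Sidorenko's inequality. J.~Lee~\cite{JLee} proved it for unicyclic graphs, for cycles with a chord, and for symmetric tree-like gluings of odd cycles or of complete multipartite graphs. Later work covers further gluing operations~\cite{BSW}, certain subdivisions~\cite{CLM}, cographs~\cite{HLee}, and generalised theta graphs together with some chordal graphs~\cite{Li}. These results all depend on a special structure in $H$. Moreover, a counterexample to the closely related conjecture of Sidorenko has been announced~\cite{OpenAI}, so the exact inequality may well be too much to ask in general.

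It therefore makes sense to look for the right order of the exponent. For Sidorenko's problem, Conlon, Fox, and Sudakov~\cite{CFS10} showed that the exponent $e(H)+O(|H|)$ always suffices. For Conjecture~\ref{conj:KNRS}, comparison with a clique only gives the exponent $\binom{|H|}{2}$, which is very poor when $H$ is sparse.

Sparse graphs are also the ones for which locally dense graphs were first used, in the work of Graham, R\"odl, and Ruci\'nski~\cite{GRR} on Ramsey numbers. Recall that $H$ is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. Dragani\'c and Sudakov~\cite{DS} recently proved that the Ramsey number of a graph $H$ with maximum degree $\Delta$ is at most $2^{O(\Delta)}|H|$. For $k$-degenerate graphs, Chen and Lin~\cite{ChenLin} improved the linear bound of C.~Lee~\cite{CLee} to $2^{O(k\chi(H))}|H|$, and it is conjectured that $2^{O(k)}|H|$ is the truth (see~\cite{CFS15,CLee}). In the counting problem, these two theorems correspond to exponents of order $\Delta|H|$ and $k\chi(H)|H|$. The first can exceed $e(H)$ by an arbitrarily large factor even for trees, and the second can be $k$ times too large.

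Our first result gives the optimal order $k|H|$. To shorten the statements, we call a real number $a$ an \emph{admissible exponent} for $H$ if, for every $0<d<1$ and $\eta>0$, there is $\rho>0$ such that
\[
t_H(G)\geq(1-\eta)d^{a}
\]
for all sufficiently large $(\rho,d)$-dense graphs $G$. Note that $a$ may not depend on $d$. Conjecture~\ref{conj:KNRS} says that $e(H)$ is admissible, and random graphs show that no smaller number is.

\begin{theorem}\label{thm:degenerate}
If $H$ is $k$-degenerate, where $k\geq1$, then $300k|H|$ is an admissible exponent for $H$.
\end{theorem}

For every $n>k$ there are $k$-degenerate graphs with $n$ vertices and at least $kn/2$ edges, so only the constant $300$ can be improved. Since the degeneracy is at most the largest average degree of a subgraph, we obtain the following approximate form of the conjecture.

\begin{corollary}\label{cor:balanced}
Suppose that $H$ has an edge and that no subgraph of $H$ has average degree more than $\lambda$ times that of $H$. Then $600\lambda\, e(H)$ is an admissible exponent for $H$.
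\end{corollary}

Our second result is a refinement for graphs whose parts have very different densities. The \emph{core number} of a vertex $v$ is the largest minimum degree of a subgraph containing $v$. For $j\geq0$, let $n_j$ be the number of vertices of $H$ whose core number lies in $(2^{j-1},2^j]$, and put
\[
\sigma(H):=\Big(\sum_{j\geq0}\sqrt{2^jn_j}\Big)^2.
\]

\begin{theorem}\label{thm:core}
For every graph $H$, the number $2^{18}\sigma(H)$ is an admissible exponent for $H$.
\end{theorem}

As core numbers are bounded by degrees, $\sum_j2^jn_j\leq4e(H)$. Hence $\sigma(H)=O(e(H))$ if the core numbers occupy boundedly many dyadic ranges, or if the terms $2^jn_j$ decay geometrically away from boundedly many values of $j$. For any $k$-degenerate graph, the Cauchy--Schwarz inequality gives both $\sigma(H)\leq4k|H|$ and $\sigma(H)=O(e(H)\log(2k))$. We have not been able to show that $O(e(H))$ is admissible for \emph{every} graph, and we do not prove the exact form of Conjecture~\ref{conj:KNRS} for any new graph.

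\medskip

The proofs construct a random homomorphism of large entropy, as in~\cite{CKLL,JLee,LiSz}. As is usual for degenerate graphs~\cite{CLee}, we split $H$ into layers by repeatedly removing the vertices of small degree. One layer is embedded with the help of a random clique. That an abundance of cliques suffices for graphs of bounded degree is the theme of~\cite{DS}, and our treatment of a single layer should be seen as an entropic form of that principle.

The main difficulty is that there are arbitrarily many layers, and a vertex in an outer layer may have all its neighbours in the innermost ones. Those neighbours are expensive to embed, and the outer vertex must not inherit their cost. We overcome this with a tree of random cliques in which sibling subtrees are independent given \emph{one} random vertex. After each layer we keep a single random branch, in the spirit of dependent random choice~\cite{FS}, and this divides the influence of all earlier layers by the number of branches. The tree is built by matrix scaling, which is the only step that uses local density.

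\section{Preliminaries}\label{sec:prelim}

All logarithms are to base $2$ unless written $\ln$. It is convenient to replace graphs by matrices. Let $\Omega$ be a finite set and let $W:\Omega^2\to[0,1]$ be symmetric. We write
\[
t_H(W):=|\Omega|^{-|H|}\sum_{\phi:V(H)\to\Omega}\ \prod_{uv\in E(H)}W(\phi(u),\phi(v)),
\]
and say that $W$ is \emph{$d$-dense} if
\begin{equation}\label{eq:dense}
\sum_{x,y\in\Omega}\mu(x)\mu(y)W(x,y)\geq d
\end{equation}
for every probability distribution $\mu$ on $\Omega$. The link between this copositivity condition and local density goes back to Reiher~\cite{Reiher} and was developed in~\cite{BSW}. The following reduction is standard, and we prove it in the appendix.

\begin{lemma}\label{lem:reduction}
Let $a\geq0$. If $t_H(W)\geq d^a$ for every $0<d<1$ and every $d$-dense matrix $W$, then $a$ is an admissible exponent for $H$.
\end{lemma}

From now until the end of Section~\ref{sec:layers}, we fix a $d$-dense matrix $W$ on $\Omega$ and put
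\[
\gamma:=\log(1/d).
\]
All random variables take finitely many values. We write $\HH$ for entropy and $\II$ for mutual information. If $X$ takes values in $\Omega^s$ and $Y$ is any random variable, the \emph{cost} of $X$ given $Y$ is
\[
\DD(X|Y):=s\log|\Omega|-\HH(X|Y).
\]
The next lemma only restates the basic properties of entropy.

\begin{lemma}\label{lem:entropy}
Costs are non-negative, and the following hold.
\begin{enumerate}
\item $\DD(X,X'|Y)=\DD(X|Y)+\DD(X'|X,Y)$.
\item $\DD(X|Y,Y')=\DD(X|Y)+\II(X;Y'|Y)$. In particular, both $\DD(X|Y)$ and $\II(X;Y'|Y)$ are at most $\DD(X|Y,Y')$.
\item Suppose that $A_1,\dots,A_b$ are conditionally independent given $Y$. Then, for any $Y'$,
\[
\II(Y;A_1,\dots,A_b)\leq\sum_{\beta=1}^b\II(Y;A_\beta)
\quad\text{and}\quad
\sum_{\beta=1}^b\II(Y';A_\beta|Y)\leq\II(Y';A_1,\dots,A_b|Y).
\]
\end{enumerate}
\end{lemma}

Call a pair $(X,Y)$ of $\Omega$-valued random variables \emph{heavy} if $\EE\log W(X,Y)\geq-\gamma$. This property is symmetric and depends only on the joint distribution of the pair. Heavy pairs play the role of edges.

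\begin{lemma}\label{lem:gibbs}
Let $X=(X_v)_{v\in V(H)}$ be a random element of $\Omega^{V(H)}$ such that $(X_u,X_v)$ is heavy for every $uv\in E(H)$. Then $\log t_H(W)\geq-\gamma e(H)-\DD(X)$.
\end{lemma}

\begin{proof}
Put $w(\phi)=\prod_{uv\in E(H)}W(\phi(u),\phi(v))$ and $p(\phi)=\PP[X=\phi]$. Then $\sum_\phi w(\phi)\geq\EE[w(X)/p(X)]$. By Jensen's inequality, the logarithm of the right-hand side is at least $\EE\log w(X)+\HH(X)$. Now subtract $|H|\log|\Omega|$.
\end{proof}

We shall use~\eqref{eq:dense} only through the next lemma, whose proof is a symmetric version of Sinkhorn's matrix scaling~\cite{Sinkhorn}.

\begin{lemma}\label{lem:twin}
Let $X$ be an $\Omega$-valued random variable and let $Y$ be any random variable. On an extension of the probability space, there is an $\Omega$-valued random variable $Z$ such that
\begin{enumerate}
\item $(Z,Y)$ and $(X,Y)$ have the same distribution,
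\item $\II(Z;X|Y)\leq\gamma$, and
\item $(Z,X)$ is heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat each value of $Y$ separately and then average, so assume that $Y$ is constant. Let $\mu$ be the distribution of $X$. In this proof, sums run over the support of $\mu$. For a positive function $g$ on this support, let
\[
\Psi(g)=\frac12\sum_{x,y}\mu(x)\mu(y)W(x,y)g(x)g(y)-\sum_x\mu(x)\ln g(x).
\]
Applying~\eqref{eq:dense} to point masses shows that $W(x,x)\geq d$. Thus
\[
\Psi(g)\geq\sum_x\Big(\frac d2\mu(x)^2g(x)^2-\mu(x)\ln g(x)\Big).
\]
Each summand is bounded below and tends to infinity as $g(x)\to0$ or $g(x)\to\infty$, so $\Psi$ attains its minimum at some $g$. The partial derivatives vanish there, which means that $g(x)\sum_y\mu(y)W(x,y)g(y)=1$ for every $x$. Hence
\[
\pi(x,y):=\mu(x)\mu(y)W(x,y)g(x)g(y)
\]
is a probability distribution with both marginals equal to $\mu$. Let $(X,Z)$ have distribution $\pi$.

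By~\eqref{eq:dense}, applied to the normalisation of $\mu g$, we have $1=\sum_{x,y}\pi(x,y)\geq d\big(\sum_x\mu(x)g(x)\big)^2$. Therefore
\[
\EE\log W(X,Z)-\II(X;Z)=-2\sum_x\mu(x)\log g(x)\geq-2\log\sum_x\mu(x)g(x)\geq-\gamma.
\]
Both $\EE\log W(X,Z)$ and $-\II(X;Z)$ are non-positive, so each of them is at least $-\gamma$.
\end{proof}

\section{Building a tree of cliques}\label{sec:tree}

Fix positive integers $T_1,\dots,T_L$ and $b_1,\dots,b_L$. Put
\[
S_0=0\qquad\text{and}\qquad S_i=b_iS_{i-1}+T_i\quad\text{for }1\leq i\leq L.
\]
We shall define a random vector $D_i\in\Omega^{S_i}$ for each $i$, jointly with a uniform random element $\xi$ of $\Omega$. The vector $D_i$ consists of $b_i$ copies of $D_{i-1}$ and a new clique of order $T_i$ that is joined to all of them. There are no edges between different copies, and these will be exactly independent given $\xi$.

\begin{lemma}\label{lem:tree}
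There are distributions for pairs $(\xi,D_i)\in\Omega\times\Omega^{S_i}$, $0\leq i\leq L$, with $\xi$ uniform, such that the following hold for each $i\geq1$.
\begin{enumerate}
\item[\textup{(a)}] $D_i=(A,Z)$, where $A=(A_1,\dots,A_{b_i})$ and $Z=(Z_1,\dots,Z_{T_i})\in\Omega^{T_i}$. The vectors $A_\beta$ are conditionally independent given $\xi$, and each $(\xi,A_\beta)$ is distributed as $(\xi,D_{i-1})$.
\item[\textup{(b)}] Each $Z_j$ forms a heavy pair with every other coordinate of $D_i$.
\item[\textup{(c)}] $\DD(Z|\xi,A)\leq\gamma T_iS_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a random vector $Y\in\Omega^s$, consider the property
\begin{equation}\label{eq:star}
\DD(\xi|Y)\leq\gamma s,\ \text{ and $\xi$ forms a heavy pair with every coordinate of $Y$.}
\end{equation}
We construct $D_i$ by induction, and show at the same time that it satisfies~\eqref{eq:star}. This is trivial for the empty vector $D_0$.

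Let $i\geq1$ and sample $A$ as described in (a). Since $\xi$ is uniform, Lemma~\ref{lem:entropy} gives
\[
\DD(\xi|A)=\II(\xi;A)\leq\sum_{\beta=1}^{b_i}\II(\xi;A_\beta)=b_i\,\DD(\xi|D_{i-1})\leq\gamma b_iS_{i-1}.
\]
So $A$ satisfies~\eqref{eq:star}.

We now add $Z_1,\dots,Z_{T_i}$ one at a time. Suppose that $Y=(A,Z_1,\dots,Z_{j-1})$ satisfies~\eqref{eq:star}, and let $Z_j$ be obtained by applying Lemma~\ref{lem:twin} to $\xi$ and $Y$. Then $(Z_j,\xi)$ is heavy and
\[
\DD(\xi|Y,Z_j)=\DD(\xi|Y)+\II(\xi;Z_j|Y)\leq\DD(\xi|Y)+\gamma,
\]
so $(Y,Z_j)$ satisfies~\eqref{eq:star} as well. As $(Z_j,Y)$ is distributed as $(\xi,Y)$, the variable $Z_j$ forms a heavy pair with every coordinate of $Y$. This proves (b). For the same reason,
\[
\DD(Z_j|\xi,Y)=\DD(Z_j|Y)+\II(Z_j;\xi|Y)=\DD(\xi|Y)+\II(\xi;Z_j|Y)=\DD(\xi|Y,Z_j)\leq\gamma S_i.
\]
Summing over $j$ proves (c).
\end{proof}

The order of sampling matters here. Had we sampled the new clique first and the copies afterwards, the copies would be independent only given the whole clique, and conditioning on it is too expensive for the outer layers of $H$.

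\section{Counting layered graphs}\label{sec:layers}

\begin{definition}
Let $k_1,\dots,k_L$ be positive integers. A \emph{$(k_1,\dots,k_L)$-layering} of $H$ is a partition $V(H)=V_1\cup\dots\cup V_L$ in which every vertex of $V_i$ has at most $k_i$ neighbours in $V_i\cup\dots\cup V_L$.
\end{definition}

There is no restriction on the number of neighbours in layers of smaller index. Both of our main theorems follow from the next one.

\begin{theorem}\label{thm:layers}
Let $V_1,\dots,V_L$ be a $(k_1,\dots,k_L)$-layering of $H$, and let $N_1,\dots,N_L$ be positive integers such that $N_{i+1}$ divides $N_i$ for each $i<L$. Then
\[
e(H)+9\Big(\sum_{i=1}^LN_ik_i\Big)\Big(\sum_{i=1}^L\frac{|V_i|}{N_i}\Big)
\]
is an admissible exponent for $H$.
\end{theorem}

We use Lemma~\ref{lem:tree} with $T_i=3k_i$, $b_1=1$ and $b_i=N_{i-1}/N_i$ for $i\geq2$. Put
\[
M=3\sum_{i=1}^LN_ik_i\qquad\text{and}\qquad c_i=\frac{3\gamma M}{N_i}.
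\]
The recursion for $S_i$ gives $N_iS_i=\sum_{\ell\leq i}N_\ell T_\ell\leq M$. Hence
\begin{equation}\label{eq:params}
c_i\geq3\gamma S_i\quad\text{for all }i,\qquad\text{and}\qquad c_{i-1}=c_i/b_i\quad\text{for }i\geq2.
\end{equation}

The layers are embedded in the order $V_L,V_{L-1},\dots,V_1$, and each vertex of $V_i$ will have cost at most $c_i$. Write $V_{>i}=V_{i+1}\cup\dots\cup V_L$ and $X_U=(X_u)_{u\in U}$. An \emph{$i$-state} is a jointly distributed family consisting of $\xi$, a vector $D$, and $\Omega$-valued random variables $X_u$ for $u\in V_{>i}$, with the following properties.
\begin{enumerate}
\item[(S1)] $(\xi,D)$ is distributed as $(\xi,D_i)$.
\item[(S2)] $(X_u,X_w)$ is heavy for every edge $uw$ inside $V_{>i}$, and each $X_u$ forms a heavy pair with every coordinate of $D$.
\item[(S3)] $\II(X_U;D|\xi)\leq|U|\,c_i$ for every $U\subseteq V_{>i}$.
\end{enumerate}
Condition (S3) is the important one. It bounds the influence of a vertex from any earlier layer by the current budget $c_i$, however much that vertex cost when it was embedded.

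\begin{lemma}\label{lem:one-layer}
Consider an $i$-state, and write $D=(A,Z)$ as in Lemma~\ref{lem:tree}. One can add $\Omega$-valued random variables $X_v$, $v\in V_i$, one at a time, so that the following hold.
\begin{enumerate}
\item The cost of $X_v$, given $\xi$, $D$ and all the $X_u$ defined before it, is at most $c_i$.
\item $(X_u,X_v)$ is heavy for every edge $uv$ inside $V_i\cup V_{>i}$, and each $X_v$ forms a heavy pair with every coordinate of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k_i$, $c=c_i$, $T=3k$ and $Z_{>j}=(Z_{j+1},\dots,Z_T)$. Call a vertex $u$ \emph{embedded} once $X_u$ has been defined.

We proceed in rounds $j=1,\dots,T$. In round $j$ we examine the unembedded vertices $v\in V_i$ in some fixed order. If a neighbour of $v$ has already been embedded in this round, we skip $v$. Otherwise, let $P$ be the set of its embedded neighbours, put
\[
C=(\xi,A,Z_{>j},X_P),
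\]
and test whether
\begin{equation}\label{eq:test}
\DD(Z_j|C)\leq c.
\end{equation}
If the test fails, we skip $v$. If it succeeds, we sample $X_v$ from the conditional distribution of $Z_j$ given $C$, conditionally independently of all the existing variables given $C$.

The left-hand side of~\eqref{eq:test} is a number, so the round in which a vertex is embedded is not random. Also, adding a new variable does not change the joint distribution of the old ones.

Suppose that $v$ is embedded in round $j$. The cost of $X_v$ given all the earlier variables equals $\DD(Z_j|C)$, which proves the first assertion for $v$. Moreover, $(X_v,C)$ is distributed as $(Z_j,C)$. By Lemma~\ref{lem:tree}(b), $X_v$ therefore forms a heavy pair with every coordinate of $A$ and of $Z_{>j}$. If $u\in P$, then $(X_u,Z_j)$ is heavy. Indeed, this follows from (S2) when $u\in V_{>i}$, and from the previous observation when $u$ was embedded in a round before $j$. Thus $(X_u,X_v)$ is heavy too.

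It remains to show that every vertex of $V_i$ gets embedded. Suppose that $v$ does not. Let $U$ be the set of its neighbours in $V_{>i}$, and let $U_j$ be the set of its neighbours embedded in round $j$. By the definition of a layering,
\begin{equation}\label{eq:degree}
|U|+\sum_{j=1}^T|U_j|\leq k.
\end{equation}
Put $B=(\xi,A,X_U)$ and $Y_j=(X_{U_1},\dots,X_{U_{j-1}})$, and let
\[
\delta_j=\DD(Z_j|B,Y_j,Z_{>j})\geq0.
\]
There are at least $T-k=2k$ rounds $j$ with $U_j=\emptyset$. In each of them $v$ failed the test~\eqref{eq:test}, that is, $\delta_j>c$. Hence
\begin{equation}\label{eq:lower}
\sum_{j=1}^T\delta_j>2kc.
\end{equation}

To bound this sum from above, define
\[
\Lambda_j=\DD(Z_j,\dots,Z_T,Y_j|B)\quad\text{for }1\leq j\leq T+1.
\]
By the chain rule, for $1\leq j\leq T$,
\begin{align*}
\Lambda_j&=\DD(Z_{>j},Y_j|B)+\delta_j,\\
\Lambda_{j+1}&=\DD(Z_{>j},Y_j|B)+\DD(X_{U_j}|B,Y_j,Z_{>j}).
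\end{align*}
All of $B$, $Y_j$ and $Z_{>j}$ exist before round $j$ begins. Thus, by the first assertion, the last term is at most $|U_j|c$, and so $\delta_j\leq\Lambda_j-\Lambda_{j+1}+|U_j|c$. Since $\Lambda_{T+1}\geq0$, summing over $j$ gives
\[
\sum_{j=1}^T\delta_j\leq\Lambda_1+c\sum_{j=1}^T|U_j|.
\]
Finally, Lemma~\ref{lem:tree}(c), (S3) and~\eqref{eq:params} show that
\[
\Lambda_1=\DD(Z|\xi,A)+\II(Z;X_U|\xi,A)\leq3k\gamma S_i+\II(D;X_U|\xi)\leq kc+|U|c.
\]
Together with~\eqref{eq:degree}, this yields $\sum_j\delta_j\leq2kc$, contrary to~\eqref{eq:lower}.
\end{proof}

The next step discards $Z$ and all but one of the branches $A_\beta$.

\begin{lemma}\label{lem:branch}
Let $i\geq2$, and extend an $i$-state as in Lemma~\ref{lem:one-layer}. Let $J$ be uniform on $\{1,\dots,b_i\}$ and independent of all the other variables. Then $\xi$, $A_J$ and the variables $X_u$, $u\in V_i\cup V_{>i}$, form an $(i-1)$-state.
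\end{lemma}

\begin{proof}
Each $(\xi,A_\beta)$ is distributed as $(\xi,D_{i-1})$. This gives (S1), and also shows that $J$ is independent of $(\xi,A_J)$. Every $X_u$ forms a heavy pair with every coordinate of $A$, so (S2) follows by averaging over $J$.

For (S3), let $U\subseteq V_i\cup V_{>i}$. Put $U'=U\cap V_{>i}$, and list the remaining vertices of $U$ as $u_1,\dots,u_m$ in the order in which they were embedded. By the chain rule,
\[
\II(X_U;A|\xi)=\II(X_{U'};A|\xi)+\sum_{r=1}^m\II(X_{u_r};A|\xi,X_{U'},X_{u_1},\dots,X_{u_{r-1}}).
\]
The first term is at most $|U'|c_i$ by (S3) for the $i$-state. Each of the others is at most $c_i$ by Lemma~\ref{lem:entropy}(2) and Lemma~\ref{lem:one-layer}(1). Thus $\II(X_U;A|\xi)\leq|U|c_i$. As $J$ is independent of $(\xi,A_J)$,
\[
\II(X_U;A_J|\xi)\leq\II(X_U,J;A_J|\xi)=\II(X_U;A_J|\xi,J)=\frac1{b_i}\sum_{\beta=1}^{b_i}\II(X_U;A_\beta|\xi).
\]
The branches are conditionally independent given $\xi$. By Lemma~\ref{lem:entropy}(3), the right-hand side is therefore at most $\II(X_U;A|\xi)/b_i\leq|U|c_i/b_i=|U|c_{i-1}$.
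\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
The pair $(\xi,D_L)$ is an $L$-state, since $V_{>L}$ is empty. Applying Lemmas~\ref{lem:one-layer} and~\ref{lem:branch} alternately, we obtain $X=(X_v)_{v\in V(H)}$ in which every edge of $H$ gives a heavy pair. The chain rule and Lemma~\ref{lem:one-layer}(1) show that
\[
\DD(X)\leq\sum_{i=1}^L|V_i|c_i=9\gamma\Big(\sum_{i=1}^LN_ik_i\Big)\Big(\sum_{i=1}^L\frac{|V_i|}{N_i}\Big).
\]
By Lemma~\ref{lem:gibbs}, $t_H(W)\geq d^a$, where $a$ is the number in the statement. Since $d$ and $W$ were arbitrary, Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Counting degenerate graphs}\label{sec:degenerate}

It remains to find good layerings. For Theorem~\ref{thm:degenerate}, the cost of a vertex doubles from one layer to the next, while the number of remaining vertices drops by a factor of four.

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
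Let $n=|H|$ and $R_1=V(H)$. As long as $R_i$ is nonempty, let $V_i$ consist of the vertices of degree at most $8k$ in $H[R_i]$, and put $R_{i+1}=R_i\setminus V_i$. Since $H[R_i]$ has at most $k|R_i|$ edges, $|R_{i+1}|\leq|R_i|/4$. The process therefore ends with an $(8k,\dots,8k)$-layering $V_1,\dots,V_L$ in which $|V_i|\leq4^{1-i}n$.

Take $N_i=2^{L-i}$. Then
\[
\sum_{i=1}^LN_ik_i\leq8k\cdot2^L
\qquad\text{and}\qquad
\sum_{i=1}^L\frac{|V_i|}{N_i}\leq4n\cdot2^{-L}\sum_{i\geq1}2^{-i}=4n\cdot2^{-L}.
\]
By Theorem~\ref{thm:layers}, the exponent $e(H)+288kn\leq289kn$ is admissible, and hence so is every larger number.
\end{proof}

For Theorem~\ref{thm:core} we let the degree threshold grow during the process. Isolated vertices affect neither $t_H(G)$ nor $\sigma(H)$, so we assume that there are none. For $j\geq-1$, let $Q_j$ be the set of vertices with core number greater than $2^j$. Thus $Q_{-1}=V(H)$ and $|Q_{j-1}|=\sum_{\ell\geq j}n_\ell$ for $j\geq 0$.

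\begin{lemma}\label{lem:core}
For every $j\geq0$ and $R\subseteq V(H)$, at most $2^j|R|$ edges of $H[R]$ have an end outside $Q_j$. Furthermore, $e(H)\leq\sigma(H)$.
\end{lemma}

\begin{proof}
Order $V(H)$ by repeatedly deleting a vertex of minimum degree. If $v$ has $r$ neighbours when it is deleted, then the graph at that moment has minimum degree $r$, so $v$ and all the later vertices have core number at least $r$. If $v$ has core number $r'$, witnessed by a subgraph $F$, then the first vertex of $F$ in the order comes no later than $v$, and it is deleted with degree at least $r'$. Thus the core number of $v$ is the largest degree at deletion among the vertices up to $v$. It follows that core numbers are non-decreasing along the order, and that each vertex has at most as many later neighbours as its core number.

Charge every edge to its earlier end. An edge with an end outside $Q_j$ is charged to a vertex outside $Q_j$, and such a vertex receives at most $2^j$ edges. This proves the first statement. It also shows that $e(H)\leq\sum_j2^jn_j\leq\sigma(H)$.
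\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $R_1=V(H)$ and $j_0=0$. While $R_i$ is nonempty, let $j_i$ be the least $j\geq j_{i-1}$ such that $|R_i\cap Q_j|\leq|R_i|/8$. Put $k_i=16\cdot2^{j_i}$, let $V_i$ be the set of vertices of degree at most $k_i$ in $H[R_i]$, and put $R_{i+1}=R_i\setminus V_i$.

By Lemma~\ref{lem:core}, the degrees in $H[R_i]$ of the vertices outside $Q_{j_i}$ sum to at most $2^{j_i+1}|R_i|$. So at most $|R_i|/8$ of these vertices have degree greater than $k_i$, and $|R_{i+1}|\leq|R_i|/4$. We thus obtain a $(k_1,\dots,k_L)$-layering of $H$.

The numbers $a_i=\sqrt{|R_i|/k_i}$ are decreasing. Let $N_i$ be the power of two with $a_i/a_L\leq N_i<2a_i/a_L$. Then $N_{i+1}$ divides $N_i$, and
\begin{equation}\label{eq:product}
\Big(\sum_iN_ik_i\Big)\Big(\sum_i\frac{|V_i|}{N_i}\Big)\leq2\Big(\sum_i\sqrt{k_i|R_i|}\Big)^2.
\end{equation}

Fix a value $j$ taken by $j_1,\dots,j_L$, and let $i\geq1$ be the first index with $j_i=j$. Then $|R_i|\leq8|Q_{j-1}|$. This is trivial if $j=0$, and otherwise it follows from the minimality of $j_i$. Since $|R_i|$ drops by a factor of at least four at each step,
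\[
\sum_{i:\,j_i=j}\sqrt{k_i|R_i|}\leq2\sqrt{128\cdot2^j|Q_{j-1}|}.
\]
In addition,
\[
\sum_{j\geq0}\sqrt{2^j|Q_{j-1}|}\leq\sum_{\ell\geq0}\sqrt{2^\ell n_\ell}\sum_{j\leq\ell}2^{(j-\ell)/2}\leq4\sqrt{\sigma(H)}.
\]
Hence the right-hand side of~\eqref{eq:product} is at most $2^{14}\sigma(H)$. By Theorem~\ref{thm:layers}, the exponent $e(H)+9\cdot2^{14}\sigma(H)\leq2^{18}\sigma(H)$ is admissible.
\end{proof}

\section{Concluding remarks}

\noindent\textbf{Graphs with many scales.}
Theorem~\ref{thm:core} loses more than a constant factor only when the edges of $H$ are spread over many scales of core number. If $L$ scales carry equally many edges, then $\sigma(H)$ has order $L\,e(H)$. In the proof, this happens because every level of the tree of cliques contributes equally to the cost of the innermost vertices. We do not know whether the loss is real.

\begin{question}
Is there an absolute constant $C$ such that $Ce(H)$ is an admissible exponent for every graph $H$?
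\end{question}

\noindent\textbf{Chordal graphs.}
J.~Lee~\cite{JLee} asked whether all chordal graphs satisfy Conjecture~\ref{conj:KNRS}. A chordal graph with clique number $\omega$ is $(\omega-1)$-degenerate, so Theorem~\ref{thm:degenerate} gives the exponent $O(\omega|H|)$. This has the right order when $e(H)=\Omega(\omega|H|)$. We leave the exact question open.

\medskip

\noindent\textbf{Ramsey numbers.}
Theorem~\ref{thm:degenerate} does not imply the conjectured bound $2^{O(k)}|H|$ for Ramsey numbers. The average cost of a vertex in our random homomorphism is $O(\gamma k)$, but the cost allowed in the $i$th layer is of order $2^i\gamma k$. An injective embedding into a graph of linear size calls for much better control of the few innermost vertices.

\appendix
\section{Proof of the reduction to matrices}

We need two known results. The first is Reiher's lemma~\cite[Lemma~2.1]{Reiher}. If $G$ is a $(\rho,d)$-dense graph on $N$ vertices and $f:V(G)\to[0,1]$ satisfies $\sum_vf(v)\geq\rho N$, then
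\begin{equation}\label{eq:Reiher}
\sum_{(u,v):\,uv\in E(G)}f(u)f(v)\geq d\Big(\sum_vf(v)\Big)^2-2N,
\end{equation}
where the sum on the left is over ordered pairs.

The second is the combination of the weak regularity lemma and the counting lemma (see~\cite[Chapters~9 and~10]{Lovasz}). For every $H$ and $\varepsilon>0$ there is $q_0$ with the following property. Every sufficiently large graph $G$ has disjoint vertex sets $U_1,\dots,U_q$ of a common size $s$, with $q\leq q_0$ and $qs\geq|G|/2$, such that the matrix
\[
W(i,j)=s^{-2}\,\big|\{(u,v)\in U_i\times U_j:uv\in E(G)\}\big|
\]
satisfies $|t_H(G)-t_H(W)|\leq\varepsilon$.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Given $d$ and $\eta$, choose $0<\varepsilon<d$ so small that $(d-\varepsilon)^a-\varepsilon\geq(1-\eta)d^a$. Take $q_0$ as above and put $\rho=1/(2q_0)$. Let $G$ be a $(\rho,d)$-dense graph on $N$ vertices, with $N$ sufficiently large, and let $U_1,\dots,U_q$ and $W$ be as above. Note that $s\geq\rho N$.

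Let $\mu$ be a probability distribution on $\{1,\dots,q\}$. Define $f=\mu(i)/\max_j\mu(j)$ on $U_i$, and $f=0$ on the remaining vertices. Then $\sum_vf(v)\geq s\geq\rho N$. Dividing~\eqref{eq:Reiher} by $\big(\sum_vf(v)\big)^2$, we get
\[
\sum_{i,j}\mu(i)\mu(j)W(i,j)\geq d-\frac{2}{\rho^2N}\geq d-\varepsilon.
\]
Thus $W$ is $(d-\varepsilon)$-dense, and the hypothesis gives
\[
t_H(G)\geq t_H(W)-\varepsilon\geq(d-\varepsilon)^a-\varepsilon\geq(1-\eta)d^a.\qedhere
\]
\end{proof}

\end{document}
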